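\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\newcommand{\EHR}{\mathcal{EHR}}

\begin{document}

\title{Global rigidity of sphere packings with intersection angles on piecewise flat and hyperbolic three dimensional manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Place a sphere at each vertex of a triangulated closed three-manifold, and require the two spheres at the ends of each edge to meet at a prescribed non-obtuse angle. The radii determine edge lengths, and when these are the lengths of Euclidean tetrahedra we obtain a piecewise flat manifold. Varying the radii with the angles fixed gives one of the discrete conformal structures of Glickenstein \cite{Gli}. The same construction can be made with hyperbolic tetrahedra. In this paper we prove global rigidity theorems for these structures in both geometries.

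In two dimensions the theory is well understood. Thurston \cite{Thurs} proved that a circle packing with non-obtuse intersection angles is determined by its curvature (see also \cite{MR} \cite{CL}). Guo \cite{Guo} and Luo \cite{Luo} extended this, locally and globally respectively, to all nonnegative inversive distances.

In three dimensions, global results have been limited to tangent spheres. Their local rigidity goes back to Cooper and Rivin \cite{CR} (see also \cite{Riv} \cite{G2}), and their global rigidity was proved by Xu \cite{Xu} (see also \cite{HHL}). For general conformal structures, Glickenstein \cite{Gli} showed that the second variation of the Einstein-Hilbert-Regge functional is given by a discrete Laplacian and curvature terms. He deduced that a Ricci flat manifold is rigid under conformal variations if it comes from tangent spheres or if all of its dual areas are positive, and asked for further conditions that make the Laplacian definite. He and Xu \cite{HX} proved local and infinitesimal rigidity for intersecting spheres when the intersection angles are all equal or have sum greater than $\pi$ on each face. He, Xu, and Zheng \cite{HXZ} recently obtained hyperbolic analogues, again under restrictions on the angles. Each of these two papers conjectures that, for arbitrary non-obtuse angles, scalar curvature determines the packing globally among packings with nonnegative curvature on the non-tangent edges.

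We prove both conjectures. In the flat case the curvature hypothesis is needed for only one of the two packings being compared, and in both geometries the angle deficits at the edges determine the packing with no curvature hypothesis at all. One might hope to remove the hypothesis for scalar curvature as well, or to allow all nonnegative inversive distances as in dimension two. We show by examples that neither is possible.

The proof in \cite{Xu} extends a convex function to a convex domain. For intersecting spheres the Einstein-Hilbert-Regge functional is not convex in the radii, so we argue differently. We compare the edge lengths of one tetrahedron with the dihedral angles of another, and show that the resulting function always has a direction of descent. The direction is given by a segment joining two opposite edges.

Section \ref{sec structures} contains the definitions and the main statements. Section \ref{sec angles} computes variations of angles and proves two inequalities on a triangle, which Section \ref{sec comparison} combines to prove the main results. Section \ref{sec examples} gives the counterexamples, and Section \ref{sec laplace} treats the Laplacian. The principal results are Theorem \ref{thm comparison} on the Einstein-Hilbert-Regge functional, Theorem \ref{thm rigidity} on global rigidity, Theorem \ref{thm sharp} on sharpness, and Theorem \ref{thm laplace} on definiteness of the Laplacian.

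\section{Geometric structures and curvature}\label{sec structures}

\subsection{Metric structure}

Throughout, $(M,T)$ is a closed, connected, triangulated three-manifold. We treat the two geometries together. In the flat case put $\varepsilon=0$, $\sn t=t$, and $\cs t=1$. In the hyperbolic case put $\varepsilon=1$, $\sn t=\sinh t$, and $\cs t=\cosh t$. Each edge carries a fixed weight $\eta_{ij}=\cos\Phi_{ij}$. Except in Theorem \ref{thm sharp} and Section \ref{sec examples}, we always assume
\[
0\leq\eta_{ij}\leq1 .
\]

\begin{definition}
A \emph{packing} is an assignment of radii $r_i>0$ to the vertices such that the lengths given by
\[
\ell_{ij}^2=r_i^2+r_j^2+2\eta_{ij}r_ir_j\quad\text{or}\quad
\cosh\ell_{ij}=\cosh r_i\cosh r_j+\eta_{ij}\sinh r_i\sinh r_j
\]
make every tetrahedron a nondegenerate Euclidean or hyperbolic tetrahedron, respectively. We write $\tilde r\sim r$ if $\tilde r$ is a constant multiple of $r$ in the flat case, and if $\tilde r=r$ in the hyperbolic case.
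\end{definition}

A tilde marks quantities computed from $\tilde r$. We write $\gamma_{i,jk}$ for the angle at $i$ in the triangle $\{i,j,k\}$ and $\beta_{ij}$ for the dihedral angle at $\{i,j\}$ in a given tetrahedron. Set
\[
C_{ij}=\frac{\partial\ell_{ij}}{\partial r_i},\qquad d_{ij}=C_{ij}\sn r_i .
\]
In the flat case, $d$ is the metric given by the fixed inversive distance conformal structure of \cite{Gli}, with $f_i=\log r_i$.

We will use a standard fact of Euclidean and hyperbolic geometry. If the angle between two sides of a triangle is fixed, then the third side is a convex function of those two sides, and its partial derivatives are the cosines of the other two angles. Now $\ell_{ij}$ is the third side of a triangle with sides $r_i,r_j$ enclosing the angle $\pi-\Phi_{ij}$. So $\ell_{ij}$ is convex in $(r_i,r_j)$, and it is linear if $\eta_{ij}=1$. If $\eta_{ij}<1$, then $C_{ij}=\cos\tau_{ij}$, where
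\[
\sin\Phi_{ij}\cot\tau_{ij}=\sn r_i\,\frac{\cs r_j}{\sn r_j}+\eta_{ij}\cs r_i .
\]
Hence $0<C_{ij}\leq1$, with $C_{ij}=1$ exactly when $\eta_{ij}=1$, and $C_{ij}$ is nondecreasing in $r_i$ and nonincreasing in $r_j$. Also
\[
\max(r_i,r_j)<\ell_{ij}\leq r_i+r_j,
\]
so the triangles are nondegenerate for all positive radii.

\subsection{Curvature}

\begin{definition}
The \emph{angle deficit} of an edge and the \emph{scalar curvature} of a vertex are
\[
\Theta_{ij}=2\pi-\sum\beta_{ij},\qquad R_i=\sum_j\Theta_{ij}C_{ij},
\]
where the first sum is over the tetrahedra containing $\{i,j\}$. With $\mathcal V$ the total volume, the \emph{Einstein-Hilbert-Regge functional} is
\[
\EHR(r)=\sum_{\{i,j\}}\Theta_{ij}\ell_{ij}-2\varepsilon\mathcal V .
\]
\end{definition}

These are the combinatorial Ricci and scalar curvatures of \cite{HX} \cite{HXZ}. In the flat case the curvatures of \cite{Gli} are $K_{ij}=\Theta_{ij}\ell_{ij}$ and $K_i=r_iR_i$, and $\EHR=\sum_iK_i$.

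Our first theorem says that, in edge length coordinates, the graph of $\EHR$ over the whole conformal class lies above each of its tangent planes.

\begin{theorem}\label{thm comparison}
Any two packings $r,\tilde r$ satisfy
\begin{equation}\label{eq comparison}
\EHR(\tilde r)\geq\EHR(r)+\sum_{\{i,j\}}\Theta_{ij}\,(\tilde\ell_{ij}-\ell_{ij}),
\end{equation}
with equality if and only if $\tilde r\sim r$.
\end{theorem}

The curvature hypothesis of \cite{HX} \cite{HXZ} is
\begin{equation}\label{eq sign}
\Theta_{ij}\geq0\quad\text{for every edge with }\eta_{ij}<1 .
\end{equation}

\begin{theorem}\label{thm rigidity}
Let $r,\tilde r$ be packings. Each of the following implies $\tilde r\sim r$.
\begin{enumerate}
\item $\tilde\Theta_{ij}=\Theta_{ij}$ for all edges.
\item Both packings satisfy (\ref{eq sign}), and $\tilde R_i=R_i$ for all vertices.
\item The geometry is flat, $r$ satisfies (\ref{eq sign}), and $\tilde R_i\leq R_i$ for all vertices.
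\item The geometry is flat, both packings satisfy (\ref{eq sign}), and $\tilde K_i=K_i\geq0$ for all vertices.
\end{enumerate}
\end{theorem}

Part 2 is the conjecture of \cite{HX} in the flat case and of \cite{HXZ} in the hyperbolic case. For tangent spheres (\ref{eq sign}) is vacuous, and part 2 is Xu's theorem \cite{Xu}. Taking $\Theta=0$ in Theorem \ref{thm comparison} gives a global form of Glickenstein's rigidity theorem, with no assumption of tangency or of positive dual areas.

\begin{corollary}
In the flat case, suppose that $r$ is Ricci flat, that is, $\Theta_{ij}=0$ for all edges. Then every packing $\tilde r\not\sim r$ has $\EHR(\tilde r)>0$. In particular, $r$ is the only packing with zero scalar curvature, up to scaling.
\end{corollary}

Condition (\ref{eq sign}) cannot be dropped, and the interval $[0,1]$ of weights cannot be enlarged at either end.

\begin{theorem}\label{thm sharp}
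In either geometry, and for every $\sigma>0$, there are weighted triangulations of $S^3$ with packings $\tilde r\not\sim r$ of each of the following kinds.
\begin{enumerate}
\item All weights are $0$, and $\tilde R=R$.
\item All weights lie in $[0,1+\sigma]$, and $\tilde\Theta=\Theta$ and $\tilde R=R$.
\item All weights lie in $[-\sigma,0]$, and $\tilde\Theta=\Theta$.
\end{enumerate}
\end{theorem}

Theorems \ref{thm comparison} and \ref{thm rigidity} are proved in Section \ref{sec comparison}, and Theorem \ref{thm sharp} in Section \ref{sec examples}.

\section{Variations of angles}\label{sec angles}

\subsection{Normals and centers}

Regard Euclidean space as the hyperplane $x_0=1$ in $\mathbb R^4$, and hyperbolic space as the upper sheet of $\langle x,x\rangle=-1$ in Minkowski space. We write $|xy|$ for distance. In both cases, $\sn$ of the signed distance to a plane is the restriction of a linear functional on $\mathbb R^4$, which we call the unit normal of the plane. For functionals $\psi,\psi'$, let $\langle\psi,\psi'\rangle$ be the inner product of their gradients in the flat case and their Minkowski product in the hyperbolic case. The functionals vanishing at a point form a Euclidean three-space, which we identify with the tangent space there.

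Fix a nondegenerate tetrahedron with vertices $v_1,\dots,v_4$, and let $\{i,j,k,m\}=\{1,2,3,4\}$. We use three kinds of unit vectors, all viewed as functionals:
\begin{itemize}
\item $t_{ij}$ is the tangent vector at $v_i$ pointing toward $v_j$;
\item $n_k$ is the inward normal of the face $F_k$ opposite $v_k$, and $H_k=n_k(v_k)>0$;
\item $\nu_{ij,k}$ is the inward normal of the edge $\{i,j\}$ within the face $\{i,j,k\}$.
\end{itemize}
With $\gamma=\gamma_{i,jk}$ they are related by
\begin{equation}\label{eq normals}
\nu_{ij,k}=\frac{t_{ik}-\cos\gamma\;t_{ij}}{\sin\gamma}
=\sin\gamma\;t_{ik}-\cos\gamma\;\nu_{ik,j}
=\frac{n_k+\cos\beta_{ij}\;n_m}{\sin\beta_{ij}} .
\end{equation}
For a point $x$, the law of cosines gives
\begin{equation}\label{eq t}
t_{ij}(x)=\frac{\ell_{ij}^2+|xv_i|^2-|xv_j|^2}{2\ell_{ij}}
\quad\text{or}\quad
t_{ij}(x)=\frac{\cosh\ell_{ij}\cosh|xv_i|-\cosh|xv_j|}{\sinh\ell_{ij}},
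\end{equation}
and replacing $|xv_i|,|xv_j|$ by $r_i,r_j$ in these expressions gives $d_{ij}$.

The \emph{center} $c\in\mathbb R^4$ is defined as follows. In the flat case it is the point for which $|cv_i|^2-r_i^2$ is independent of $i$. In the hyperbolic case it is the vector with $\langle c,v_i\rangle=-\cosh r_i$ for all $i$. In both cases $t_{ij}(c)=d_{ij}$. As in \cite{Gli}, set
\[
h_{ij,k}=\nu_{ij,k}(c)=\frac{d_{ik}-d_{ij}\cos\gamma_{i,jk}}{\sin\gamma_{i,jk}},\qquad
c_{ij}=\frac{d_{ji}v_i+d_{ij}v_j}{\sn\ell_{ij}} .
\]
The functionals $t_{ij}$ and $t_{ji}$ take the same values on $c_{ij}$ as on $c$. In the flat case $c_{ij}$ is the point of the edge at distance $d_{ij}\leq r_i$ from $v_i$. In the hyperbolic case $\langle c_{ij},v_i\rangle=-\cosh r_i$ and $-\langle c_{ij},c_{ij}\rangle=\cosh^2r_i-d_{ij}^2\geq1$, so $c_{ij}=\lambda p$ with $\lambda\geq1$ and $p$ a point of the edge.

\subsection{Triangles}

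Call a triangle \emph{special} if one of its weights is $1$ and the other two are $0$. The next lemma collects facts of the kind used by Thurston \cite{Thurs} and Marden-Rodin \cite{MR}.

\begin{lemma}\label{lem triangle}
In every triangle $\{i,j,k\}$,
\[
\cos\gamma_{i,jk}\leq C_{ik},\qquad h_{ij,k}\geq0,\qquad |xv_k|\geq r_k\ \text{ for all $x$ on the edge $v_iv_j$}.
\]
Equality in any of these forces $\eta_{ij}=1$ and $\eta_{ik}=\eta_{jk}=0$. In particular, at most one of the three numbers $h$ of a triangle vanishes.
\end{lemma}

\begin{proof}
Expanding the law of cosines gives
\[
C_{ij}C_{ik}-\cos\gamma_{i,jk}=(\eta_{jk}+\eta_{ij}\eta_{ik})\frac{\sn r_j\sn r_k}{\sn\ell_{ij}\sn\ell_{ik}}\geq0 .
\]
The first two inequalities and their equality cases follow.

For the third, let $x$ be the point of the edge nearest to $v_k$, and suppose $|xv_k|\leq r_k$. Since $\ell_{ik},\ell_{jk}>r_k$, the point $x$ is interior and $xv_k$ is perpendicular to the edge. Since $\ell_{ij}\leq r_i+r_j$, we may assume $|xv_i|\leq r_i$. But $\ell_{ik}$ is at least the hypotenuse of a right triangle with legs $r_i,r_k$. So $|xv_k|=r_k$, $|xv_i|=r_i$, and $\eta_{ik}=0$. Then $|xv_j|\leq r_j$, and the same argument gives $|xv_j|=r_j$ and $\eta_{jk}=0$. Thus $\eta_{ij}=1$.
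\end{proof}

Now let $\tilde r$ be a second set of positive radii. Put $X_{ij}=\tilde\ell_{ij}-\ell_{ij}$ and $u_i=|\tilde r_i-r_i|$. To the face $F_m=\{i,j,k\}$ we associate the functional
\[
Z_m=X_{ij}\,\nu_{ij,k}+X_{ik}\,\nu_{ik,j}+X_{jk}\,\nu_{jk,i}.
\]
All normals, angles, and centers without a tilde belong to $r$. The next two lemmas compare $Z_m(c)$ with a value of $Z_m$ on an edge. We drop the indices after the comma when the triangle is fixed.

\begin{lemma}\label{lem lower}
Suppose $\tilde r_1\geq r_1$, $\tilde r_2\geq r_2$, and $\tilde r_3\leq r_3$. Then the functional $Z$ of the face $\{1,2,3\}$ satisfies $Z(c)\geq Z(c_{12})$. The inequality is strict if the face is not special and $u_1,u_2,u_3$ are not all zero.
\end{lemma}

\begin{proof}
By (\ref{eq normals}), $\nu_{i3}(c)-\nu_{i3}(c_{12})=-h_{12}\cos\gamma_i$ for $i=1,2$. Hence
\[
Z(c)-Z(c_{12})=h_{12}\left(X_{12}-X_{13}\cos\gamma_1-X_{23}\cos\gamma_2\right).
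\]

We claim that $\tilde\gamma_3\geq\gamma_3$, which is Thurston's monotonicity of angles. At any radii, $d\gamma_3$ is a positive multiple of $d\ell_{12}-\cos\gamma_1\,d\ell_{13}-\cos\gamma_2\,d\ell_{23}$. So $\partial\gamma_3/\partial r_1$ has the sign of $C_{12}-C_{13}\cos\gamma_1$, which is the sign of $h_{13}\geq0$, and similarly for $r_2$. Also $\partial\gamma_3/\partial r_3<0$, because
\[
C_{31}\cos\gamma_1+C_{32}\cos\gamma_2>0 .
\]
This is clear unless one of $\gamma_1,\gamma_2$ is obtuse. If $\gamma_1$ is obtuse, then
\[
-\cos\gamma_1\leq\cos(\gamma_2+\gamma_3)<\cos\gamma_2\cos\gamma_3\leq C_{32}\cos\gamma_2 .
\]
The claim follows, with strict inequality under the additional hypotheses.

Let $L$ be the third side of the triangle with sides $\tilde\ell_{13},\tilde\ell_{23}$ enclosing the angle $\gamma_3$. By the claim and the convexity of the third side,
\[
\tilde\ell_{12}\geq L\geq\ell_{12}+X_{13}\cos\gamma_1+X_{23}\cos\gamma_2 .
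\]
Since $h_{12}\geq0$, and $h_{12}>0$ when the face is not special, the lemma follows.
\end{proof}

When two radii decrease and one increases, the reverse inequality at the center of the edge can fail. It holds at a different point.

\begin{lemma}\label{lem upper}
Suppose $\tilde r_1\geq r_1$ and $\tilde r_4/r_4\leq\tilde r_3/r_3\leq1$. Let $q$ be the point of the edge $v_3v_4$ with $|qv_3|=r_3$. Then the functional $Z$ of the face $\{1,3,4\}$ satisfies $Z(c)\leq Z(q)$. The inequality is strict if the face is not special and $u_1,u_3,u_4$ are not all zero.
\end{lemma}

\begin{proof}
In this proof $j$ ranges over $\{3,4\}$. We have $0<|qv_j|\leq r_j$, so
\[
\alpha_j=\frac{\sn|qv_j|}{\sn r_j}\quad\text{satisfies}\quad 0<\alpha_j\leq\frac{|qv_j|}{r_j}\leq1 .
\]
The point $(\tilde r_3,\tilde r_4)$ lies in the triangle with corners $(0,0)$, $(r_3,0)$, $(r_3,r_4)$. At these corners the convex length function takes the values $0$, $r_3$, $\ell_{34}$. Hence $\tilde\ell_{34}\leq\tilde r_3+(\ell_{34}-r_3)\tilde r_4/r_4$, which gives
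\begin{equation}\label{eq X34}
-X_{34}\geq\alpha_3u_3+\alpha_4u_4 .
\end{equation}

Next write $X_{1j}=I_j-J_j$, where
\[
I_j=\ell_{1j}(\tilde r_1,\tilde r_j)-\ell_{1j}(r_1,\tilde r_j),\qquad
J_j=\ell_{1j}(r_1,r_j)-\ell_{1j}(r_1,\tilde r_j).
\]
The monotonicity of the functions $C$ gives
\[
C_{1j}u_1\leq I_j\leq u_1,\qquad 0\leq J_j\leq C_{j1}u_j .
\]
Using $\nu_{34}(q)=0$, $h_{34}\geq0$, and (\ref{eq X34}), we get
\begin{equation}\label{eq split}
Z(q)-Z(c)\geq\sum_jI_j\,\nu_{1j}(q-c)+\sum_j\Big[J_j\big(h_{1j}-\nu_{1j}(q)\big)+\alpha_ju_jh_{34}\Big].
\end{equation}

Consider the first sum. By (\ref{eq normals}),
\[
\sin\gamma_1\,(I_3\nu_{13}+I_4\nu_{14})=(I_4-I_3\cos\gamma_1)\,t_{13}+(I_3-I_4\cos\gamma_1)\,t_{14}.
\]
Both coefficients are nonnegative, because $\cos\gamma_1\leq C_{1j}$. Since $|qv_1|\geq r_1$ by Lemma \ref{lem triangle} and $|qv_j|\leq r_j$, formula (\ref{eq t}) gives $t_{1j}(q)\geq d_{1j}=t_{1j}(c)$. So the first sum is nonnegative. It is positive if the face is not special and $u_1>0$.

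Each bracket in the second sum is an affine function of $J_j$, so it suffices to examine the endpoints of the interval $[0,C_{j1}u_j]$. At $J_j=0$ the bracket equals $\alpha_ju_jh_{34}\geq0$. We have
\[
\nu_{1j}(q)=\alpha_j\sn r_j\sin\gamma_j,\qquad h_{34}=C_{j1}\sn r_j\sin\gamma_j-h_{1j}\cos\gamma_j,
\]
the latter by (\ref{eq normals}). So at $J_j=C_{j1}u_j$ the bracket equals
\[
u_jh_{1j}\,(C_{j1}-\alpha_j\cos\gamma_j)\geq0 .
\]
Both endpoint values are positive if the face is not special and $u_j>0$.
\end{proof}

\subsection{Tetrahedra}

Any infinitesimal change of the radii can be written as
\begin{equation}\label{eq variation}
\delta r_i=\psi(v_i)\sn r_i
\end{equation}
for a unique functional $\psi$. In the flat case, the next formula is a rearrangement of the variation of dihedral angles in \cite{Gli}, and the idea of moving each vertex along the line through the center is taken from there. Hyperbolic variation formulas are also derived in \cite{HXZ}.

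\begin{proposition}\label{prop angles}
Under the variation (\ref{eq variation}),
\[
\delta\beta_{ij}=h_{ij,k}\langle\psi,n_m\rangle+h_{ij,m}\langle\psi,n_k\rangle .
\]
\end{proposition}

\begin{proof}
The vector $c-(\cs r_i)v_i$ is tangent to the space at $v_i$. Move the vertices with velocities $\delta v_i=-\psi(v_i)\big(c-(\cs r_i)v_i\big)$. Then
\[
\delta\ell_{ij}=-t_{ij}(\delta v_i)-t_{ji}(\delta v_j)=\psi(v_i)d_{ij}+\psi(v_j)d_{ji},
\]
so this motion realizes (\ref{eq variation}). Differentiating $n_k(v_i)=0$ for $i\neq k$ gives $(\delta n_k)(v_i)=n_k(c)\psi(v_i)$. Since $\langle n_k,n_k\rangle=1$, it follows that
\[
\delta n_k=n_k(c)\big(\psi-\langle\psi,n_k\rangle n_k\big).
\]
Differentiating $\cos\beta_{ij}=-\langle n_k,n_m\rangle$ now gives
\[
\sin\beta_{ij}\,\delta\beta_{ij}=(n_k+\cos\beta_{ij}\,n_m)(c)\,\langle\psi,n_m\rangle+(n_m+\cos\beta_{ij}\,n_k)(c)\,\langle\psi,n_k\rangle,
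\]
and we conclude by (\ref{eq normals}).
\end{proof}

We also need to know how a tetrahedron can degenerate. This is described algebraically in \cite{HX} \cite{HXZ}; we give a short geometric proof of the part we use. Let $\mathcal D\subset(0,\infty)^4$ be the open set of radii giving a nondegenerate tetrahedron, and let $\overline{\mathcal D}$ be its closure in $(0,\infty)^4$.

\begin{lemma}\label{lem degenerate}
Suppose $\mathcal D$ is not empty. Then some face is not special. Moreover, for radii in $\overline{\mathcal D}\setminus\mathcal D$, one vertex lies in the interior of the opposite face.
\end{lemma}

\begin{proof}
Call the weights exceptional if two opposite edges, say $\{1,2\}$ and $\{3,4\}$, have weight $1$ and the other edges have weight $0$. In that case each of the faces $\{1,3,4\}$ and $\{2,3,4\}$ is a union of two right triangles, and the point $x$ of $v_3v_4$ with $|xv_3|=r_3$ satisfies $|xv_1|=r_1$ and $|xv_2|=r_2$. So $x$ lies on $v_1v_2$, and $\mathcal D$ is empty. If all four faces are special, the weights are exceptional. This proves the first statement.

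Radii in $\overline{\mathcal D}\setminus\mathcal D$ give four coplanar points, no three of them collinear. If none lies inside the triangle of the others, then two opposite edges, say $v_1v_2$ and $v_3v_4$, cross at a point $x$. Lemma \ref{lem triangle} gives $|xv_i|\geq r_i$ for all four $i$. Since $\ell_{12}\leq r_1+r_2$ and $\ell_{34}\leq r_3+r_4$, these are all equalities. By the same lemma the weights are exceptional, a contradiction.
\end{proof}

\section{Curvature comparison}\label{sec comparison}

\subsection{A single tetrahedron}

\begin{theorem}\label{thm tetrahedron}
Let $r,\tilde r\in\mathcal D$ give tetrahedra of volumes $V,\tilde V$. Then
\[
G(r):=\sum_{\{i,j\}}\tilde\ell_{ij}\,(\beta_{ij}-\tilde\beta_{ij})+2\varepsilon(V-\tilde V)\geq0,
\]
with equality if and only if $r\sim\tilde r$.
\end{theorem}

\begin{proof}
We fix $\tilde r$ and regard $G$ as a function of $r$. It vanishes when $r\sim\tilde r$, and in the flat case it is scale invariant.

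\emph{The derivative.} The Schl\"afli formula \cite{Mil} states that $\sum\ell_{ij}\delta\beta_{ij}+2\varepsilon\,\delta V=0$. Hence $\delta G=\sum X_{ij}\delta\beta_{ij}$, and Proposition \ref{prop angles} gives
\begin{equation}\label{eq dG}
\delta G=\langle\psi,w\rangle,\qquad\text{where}\quad w=\sum_kZ_k(c)\,n_k,\quad w(v_k)=H_kZ_k(c).
\end{equation}
By (\ref{eq normals}) we also have the symmetry
\begin{equation}\label{eq symmetry}
H_kZ_k(v_m)=\frac{X_{ij}H_kH_m}{\sin\beta_{ij}}=H_mZ_m(v_k).
\end{equation}

\emph{Degenerate tetrahedra.} Since faces never degenerate, $G$ extends continuously to $\overline{\mathcal D}$. At a point of $\overline{\mathcal D}\setminus\mathcal D$ we may assume, by Lemma \ref{lem degenerate}, that $v_4$ lies inside $F_4$. Then $V=0$, the dihedral angles on the edges at $v_4$ are $\pi$, and the others are $0$. So
\[
G=\Big[\sum\tilde\ell_{ij}(\pi-\tilde\beta_{ij})-2\varepsilon\tilde V\Big]-\pi\big(\tilde\ell_{12}+\tilde\ell_{13}+\tilde\ell_{23}\big).
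\]
By the Crofton formula \cite[Chapters 13 and 17]{San}, the invariant measure of the planes meeting a convex polyhedron of volume $V$ is $\frac12\sum\ell(\pi-\beta)-\varepsilon V$. For a triangle this is $\pi/2$ times the perimeter. Thus $G$ is twice the measure of the planes that meet the tetrahedron of $\tilde r$ but miss one given face, and $G>0$.

\emph{Minimization.} Put
\[
z_i=\log\frac{\sn r_i}{\sn\tilde r_i},\qquad N(r)=\max(0,z_1,\dots,z_4)-\min(0,z_1,\dots,z_4).
\]
Given $r^*\in\mathcal D$, the set $\{r\in\overline{\mathcal D}:N(r)\leq N(r^*)\}$ is compact and contains $\tilde r$. Let $r$ be any minimizer of $G$ on this set. Then $G(r)\leq0$, so $r\in\mathcal D$. We will show that $r\sim\tilde r$. This gives $G(r^*)\geq0$. It also shows that if $G(r^*)=0$, so that $r^*$ is itself a minimizer, then $r^*\sim\tilde r$.

Suppose $r\not\sim\tilde r$, and label the vertices so that $z_1\leq z_2\leq z_3\leq z_4$. In the flat case, rescale $r$ so that $z_2\leq0\leq z_3$; this preserves $G$ and does not increase $N$. Under (\ref{eq variation}) we have $\delta z_i=\psi(v_i)\cs r_i$. For a contradiction it suffices to find $\psi$ such that $\delta G<0$ and $N$ does not increase along a short straight segment in the variables $z$ with this direction. There are three cases.

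\emph{Case 1: $z_3<0$ or $z_2>0$.} The geometry is hyperbolic. Suppose $z_3<0$. Then $X_{ij}>0$ on the face $F_4$, so $Z_4(c)>0$. Take $\psi=-\langle v_4,\cdot\,\rangle$. Then $\delta G=-w(v_4)<0$. Moreover $\delta z_4=\cosh r_4$, and $\delta z_i=\cosh r_i\cosh\ell_{i4}\geq\cosh r_4$ for $i\leq3$. So the maximum in $N$ grows at rate at most $\cosh r_4$, while the minimum grows at least that fast. If $z_2>0$, argue symmetrically with $\psi=\langle v_1,\cdot\,\rangle$.

\emph{Case 2: exactly one $z_i$ is nonzero.} Suppose $z_1<0$; the case $z_4>0$ is symmetric. Then $Z_1=0$, and $Z_k(c)>0$ for $k\neq1$ by Lemma \ref{lem triangle}. So $w$ is a nonzero tangent vector at $v_1$. Take $\psi=-w$. Then $\delta G=-\langle w,w\rangle<0$. Since $\delta z_1=0$ and $\delta z_k<0$ for $k\neq1$, the value of $N$ is unchanged on a short segment.

\emph{Case 3: $z_2\leq0\leq z_3$, and at least two $z_i$ are nonzero.} Here $\tilde r_1\geq r_1$, $\tilde r_2\geq r_2$, $\tilde r_3\leq r_3$, and $\tilde r_4\leq r_4$. Let $q$ be the point of $v_3v_4$ given by Lemma \ref{lem upper}, with the roles of $3$ and $4$ exchanged if necessary. It depends only on the data of that edge. Write
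\[
c_{12}=a_1v_1+a_2v_2,\qquad q=a_3v_3+a_4v_4,\qquad a_i>0 .
\]
Apply Lemma \ref{lem upper} to the faces $F_1,F_2$, then (\ref{eq symmetry}), and then Lemma \ref{lem lower} to the faces $F_3,F_4$:
\begin{align*}
w(c_{12})=\sum_{k=1,2}a_kH_kZ_k(c)&\leq\sum_{k=1,2}a_kH_kZ_k(q)\\
&=\sum_{m=3,4}a_mH_mZ_m(c_{12})\leq\sum_{m=3,4}a_mH_mZ_m(c)=w(q).
\end{align*}
Every face contains a vertex with $z_i\neq0$, and by Lemma \ref{lem degenerate} some face is not special. So $w(c_{12})<w(q)$. Take
\[
\psi(x)=\tfrac12\big(|xq|^2-|xc_{12}|^2\big)\quad\text{or}\quad\psi(x)=\langle c_{12}-q,x\rangle
\]
in the flat or hyperbolic case, respectively. Then $\delta G=w(c_{12}-q)<0$.

It remains to check the signs of $\psi(v_i)$. For $i=1,2$, Lemma \ref{lem triangle} gives $|v_iq|\geq r_i$. In the flat case $|v_ic_{12}|\leq r_i$, and in the hyperbolic case $\langle c_{12},v_i\rangle=-\cosh r_i$. So $\psi(v_i)\geq0$. For $j=3,4$ we have $|v_jq|\leq r_j$. Also $c_{12}=\lambda p$, where $p$ lies on $v_1v_2$ and $\lambda\geq1$ (with $\lambda=1$ in the flat case), and $|v_jp|\geq r_j$ by Lemma \ref{lem triangle}. So $\psi(v_j)\leq0$.

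Thus $z_1,z_2$ do not decrease and $z_3,z_4$ do not increase. If $z_4>0$, the maximum in $N$ therefore does not increase on a short segment. If $z_4=0$, then $z_1,z_2<0$ and the maximum stays equal to $0$. Symmetrically, the minimum does not decrease. This completes the last case.
\end{proof}

\begin{remark}
In the flat case, the linearization of the map from $\tilde r$ to the four numbers $Z_k(c)$ is essentially the matrix of areas in the determinant formula of Doehrman and Glickenstein \cite{DG}.
\end{remark}

\subsection{Closed manifolds}

\begin{proof}[Proof of Theorem \ref{thm comparison}]
Summing Theorem \ref{thm tetrahedron} over the tetrahedra gives
\[
\sum_{\{i,j\}}\tilde\ell_{ij}\,(\tilde\Theta_{ij}-\Theta_{ij})+2\varepsilon(\mathcal V-\tilde{\mathcal V})\geq0,
\]
which is (\ref{eq comparison}). Equality holds exactly when $\tilde r\sim r$ on each tetrahedron. Since $M$ is connected, this means $\tilde r\sim r$.
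\end{proof}

\begin{proof}[Proof of Theorem \ref{thm rigidity}]
Adding (\ref{eq comparison}) to the same inequality with $r$ and $\tilde r$ exchanged gives
\[
\sum_{\{i,j\}}(\tilde\Theta_{ij}-\Theta_{ij})(\tilde\ell_{ij}-\ell_{ij})>0\quad\text{unless }\tilde r\sim r .
\]
This proves part 1.

By convexity, $\tilde\ell_{ij}-\ell_{ij}\geq C_{ij}(\tilde r_i-r_i)+C_{ji}(\tilde r_j-r_j)$, with equality if $\eta_{ij}=1$. So if $r$ satisfies (\ref{eq sign}), Theorem \ref{thm comparison} gives
\begin{equation}\label{eq support}
\EHR(\tilde r)>\EHR(r)+\sum_iR_i(\tilde r_i-r_i)\quad\text{unless }\tilde r\sim r .
\end{equation}
In the flat case $\EHR(r)=\sum r_iR_i$, so the inequality in (\ref{eq support}) reads $\sum\tilde r_i(\tilde R_i-R_i)>0$. This proves part 3.

If both packings satisfy (\ref{eq sign}), then adding the two instances of (\ref{eq support}) gives
\[
\sum_i(\tilde R_i-R_i)(\tilde r_i-r_i)>0\quad\text{unless }\tilde r\sim r .
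\]
This proves part 2. Under the hypotheses of part 4, the $i$th term of this sum is $-K_i(\tilde r_i-r_i)^2/(r_i\tilde r_i)\leq0$, so part 4 follows as well.
\end{proof}

\section{Examples}\label{sec examples}

This section proves Theorem \ref{thm sharp}. We first work in the flat case, and we may assume $\sigma<1/2$.

\subsection{Negative angle deficits}

Let $S^3$ be the join of a $4$-cycle and a $5$-cycle, with all weights $0$. Fix $a>b>0$. Give the vertices of the $4$-cycle the radii $a,b,a,b$ in order, and those of the $5$-cycle the radius $s$.

A tetrahedron with all weights $0$ is the convex hull of the points $r_ie_i$ in Euclidean $\mathbb R^4$, so it is always nondegenerate. With $\kappa_i=1/r_i$ and $S=\sum_{i=1}^4\kappa_i^2$, its dihedral angles satisfy
\[
\cos\beta_{ij}=\frac{\kappa_k\kappa_m}{\sqrt{(S-\kappa_k^2)(S-\kappa_m^2)}} .
\]
An edge of the $4$-cycle lies in five tetrahedra, and an edge joining the two cycles lies in four. Labeling vertices by their radii, we have
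\[
R_a=\frac{2a\,(2\pi-5\beta_{ab})}{\sqrt{a^2+b^2}}+\frac{5a\,(2\pi-4\beta_{as})}{\sqrt{a^2+s^2}},
\]
and likewise for $R_b$. As $s\to0$, we have $\beta_{ab}\to0$ and $\beta_{as},\beta_{bs}\to\pi/2$. As $s\to\infty$, we have $\beta_{ab}\to\pi/2$. In both limits the second term tends to $0$. Hence the two limits of $R_a-R_b$ are
\[
\frac{4\pi(a-b)}{\sqrt{a^2+b^2}}\qquad\text{and}\qquad-\frac{\pi(a-b)}{\sqrt{a^2+b^2}},
\]
and $R_a=R_b$ for some $s$. For this $s$, exchanging $a$ and $b$ gives a packing with the same scalar curvature at every vertex, and it is not proportional to the first. This proves part 1. The same argument applies to $K_i=r_iR_i$ in place of $R_i$.

\subsection{Disjoint spheres}

Let $S^3$ be the suspension of the boundary of the tetrahedron $\{1,2,3,4\}$, with poles $P$ and $P'$. Put $\eta_{12}=\eta_{34}=1+\sigma$, give the other four equatorial edges weight $0$, and give the edges at the poles weight $1$. Let $r_1=\dots=r_4=1$. Every equatorial triangle has sides $\sqrt2,\sqrt2,\sqrt{4+2\sigma}$. It is obtuse, with circumradius $\rho=\sqrt{2/(2-\sigma)}>1$.

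A pole of radius $s>\rho-1$ spans with such a triangle a nondegenerate tetrahedron whose apex lies above the circumcenter. Let $\omega(s)>0$ be the solid angle at the apex. It tends to $0$ as $s\to\infty$. It also tends to $0$ as $s\to\rho-1$, because the circumcenter lies outside the triangle. So $\omega(s)=\omega(s')$ for some $s\neq s'$.

Compare the packings with $(r_P,r_{P'})=(s,s')$ and $(s',s)$. The deficits of the equatorial edges are symmetric in the two poles. The three dihedral angles around an edge $\{P,j\}$ are the three dihedral angles at the apex of one such tetrahedron, so $\Theta_{Pj}=\pi-\omega(r_P)$, and similarly for $P'$. Thus the two packings have the same deficits. They also have the same numbers $C_{ij}$, since $C=1$ on the edges at the poles. So they have the same scalar curvatures. This proves part 2.

\subsection{Obtuse angles}

Let $S^3$ be the boundary of the simplex $\{0,1,2,3,4\}$. Put $\eta_{0j}=-\sigma$ and $r_j=1$ for $j\geq1$, and give the other edges weight $0$. Then $\ell_{0j}^2=1-\sigma^2+(r_0-\sigma)^2$. This exceeds $2/3$, the squared circumradius of the triangles not containing $0$, so the tetrahedra are nondegenerate. The radii $r_0=\sigma/2$ and $r_0=3\sigma/2$ give the same edge lengths, and so the same deficits. This proves part 3.

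\subsection{Hyperbolic geometry}

Each example uses only symmetry and the behavior of one function on a compact interval of nondegenerate radii: $R_a-R_b$ changes sign, or $\omega$ or $\ell_{0j}$ is not monotone. Multiply all radii by $\lambda$ and use hyperbolic tetrahedra. As $\lambda\to0$, the angles, the numbers $C_{ij}$, and the ratios $\ell_{ij}/\lambda$ converge uniformly on this interval to their flat values. So the same behavior occurs for small $\lambda$. This completes the proof of Theorem \ref{thm sharp}.

\section{The discrete Laplacian}\label{sec laplace}

In this section the geometry is flat, and $d$ is any metric in the sense of \cite{Gli}, not necessarily one given by a packing. This means that $\ell_{ij}=d_{ij}+d_{ji}$ and that each tetrahedron has a center $c$ with $t_{ij}(c)=d_{ij}$. The dual areas and the Laplacian are
\[
\ell_{ij}^*=\frac12\sum\big(h_{ij,k}\,n_m(c)+h_{ij,m}\,n_k(c)\big),\qquad
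(\triangle\phi)_i=\sum_j\frac{\ell^*_{ij}}{\ell_{ij}}(\phi_j-\phi_i),
\]
where the first sum is over the tetrahedra containing $\{i,j\}$. The following answers the request in \cite[Section 6]{Gli} for a definiteness condition extending the case of tangent spheres. It allows negative dual areas.

\begin{theorem}\label{thm laplace}
Suppose that all $d_{ij}>0$ and all $h_{ij,k}\geq0$, so that every triangle contains its center. Then $\triangle$ is negative semidefinite, and its kernel consists of the constant functions. In particular, this holds for every packing with weights in $[0,1]$.
\end{theorem}

\begin{proof}
The last statement follows from Lemma \ref{lem triangle}. The contribution of one tetrahedron to $-2\sum\phi_i(\triangle\phi)_i$ is
\[
Q=\sum_mn_m(c)\,Q_m,\qquad Q_m=\sum_{\{i,j\}\subset F_m}\frac{h_{ij,k}}{\ell_{ij}}(\phi_i-\phi_j)^2\geq0,
\]
where $k$ is the third vertex of $F_m$. It suffices to show that $Q>0$ unless $\phi$ is constant on the tetrahedron.

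Since $d_{ij}>0$, no center is a vertex. So at most one coefficient of $Q_m$ vanishes, and $Q_m=0$ only if $\phi$ is constant on $F_m$. If all $n_m(c)\geq0$, then at least two of them are positive, and we are done.

Otherwise we may assume $n_4(c)=-\tau<0$. Put $y_k=-\langle n_k,n_4\rangle$, so that $y_4=-1$. For $k\leq3$, the hypothesis $h\geq0$ on the edge $F_k\cap F_4$ gives, by (\ref{eq normals}),
\[
n_k(c)\geq\tau y_k,\qquad n_k(c)\,y_k\geq\tau .
\]
If $y_k\leq0$, these give $\tau\leq\tau y_k^2$, which is false. So $y_k>0$ for $k\leq3$, and $n_k(c)\geq\tau/y_k$ for all four $k$. Hence $Q\geq\tau\sum_mQ_m/y_m$.

The gradient of $y_k\nu_{ij,k}+y_m\nu_{ij,m}$ is $\sin\beta_{ij}$ times the component of the gradient of $-n_4$ perpendicular to the edge $v_iv_j$. So the coefficient of $(\phi_i-\phi_j)^2$ in $\sum Q_m/y_m$ is
\[
\frac{y_kh_{ij,k}+y_mh_{ij,m}}{\ell_{ij}\,y_ky_m}=\frac{\sin\beta_{ij}}{\ell_{ij}\,y_ky_m}\big(\tau+n_4(c_{ij})\big).
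\]
Let $A_k$ be the area of $F_k$ and put $\mu_k=A_ky_k$. Then $\sum\mu_k=0$ and $\mu_1\mu_2\mu_3\mu_4<0$. Since $\sin\beta_{ij}/\ell_{ij}=3V/(2A_kA_m)$, the coefficient equals
\[
-\Lambda\,\mu_i\mu_j\big(\tau+n_4(c_{ij})\big),\qquad\Lambda=\frac{3V}{2|\mu_1\mu_2\mu_3\mu_4|}.
\]
Now $n_4(c_{ij})=0$ for $i,j\leq3$, and $n_4(c_{i4})>0$ because $d_{i4}>0$. Also $-\sum_{i<j}\mu_i\mu_j(\phi_i-\phi_j)^2=(\sum\mu_i\phi_i)^2$. Therefore
\[
Q\geq\tau\Lambda\Big[\tau\Big(\sum_i\mu_i\phi_i\Big)^2+\sum_{i\leq3}\mu_i|\mu_4|\,n_4(c_{i4})\,(\phi_i-\phi_4)^2\Big],
\]
which is positive unless $\phi$ is constant.
\end{proof}

At a Ricci flat metric, every conformal variation $f(t)$ satisfies $dK_i/dt=-2(\triangle\,df/dt)_i$ by \cite[Section 4]{Gli}. This gives a rigidity statement for arbitrary conformal structures.

\begin{corollary}
Let $(M^3,T,d)$ be Ricci flat, with all $d_{ij}>0$ and all $h_{ij,k}\geq0$. Then a conformal variation that preserves the scalar curvature to first order is, to first order, a uniform scaling.
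\end{corollary}

\end{document}
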